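# The non-cutoff Boltzmann equation with polynomial tails in ℝ³: Wiener-algebra data, all soft potentials, and sharp decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness near a Maxwellian for the non-cutoff Boltzmann equation in $\mathbb R^3$, for perturbations with polynomial velocity tails, in the whole range $-3<\gamma\le1$, $0<s<1$. If $\gamma+2s>-3/2$, no derivative of the data is needed: it suffices that $\int(1+|\xi|^{-1})\|\langle v\rangle^k\hat f_0(\xi)\|_{L^2_v}\,d\xi$ be small for some $k>9/2+|\gamma|/2$. We obtain the endpoint decay rates and show that they are sharp. The main tool is a trilinear estimate for the collision operator with no loss of weight.

## 1. Introduction

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $x,v\in\mathbb R^3$, the Boltzmann equation for $\mu+f$ is
$$\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad f(0)=f_0,\tag{1.1}$$
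where $Lf=Q(\mu,f)+Q(f,\mu)$ and
$$Q(f,g)=\iint B\,(f'_*g'-f_*g)\,d\sigma\,dv_*,\qquad B=|v-v_*|^\gamma b(\cos\theta).$$
Throughout, $-3<\gamma\le1$ and $0<s<1$. The function $b\ge0$ is supported in $\theta\le\pi/2$, is locally bounded for $\theta>0$, and satisfies $\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}$ near $0$.

We write $\|f\|_k=\|\langle v\rangle^kf\|_{L^2_v}$ and $(\cdot,\cdot)_k$ for the norm and inner product of $L^2_k$. The usual projection onto $\operatorname{span}\{\mu,v_j\mu,|v|^2\mu\}$ is $\pi$, and $f^\perp=f-\pi f$. The Fourier transform in $x$ is $\hat f$, and $\gamma_-=\max(-\gamma,0)$.

### Previous results

Carrapatoso and Gervais [CG] constructed the first global solutions with polynomial tails in $\mathbb R^3$. They assume
$$-1<\gamma+2s<0,\qquad\gamma>-\tfrac32-s,\qquad k>\tfrac{13}2+\tfrac72|\gamma|+8s,$$
and that $f_0$ is small in $L^2_xL^2_k\cap H^3_xL^2_{k-6s}$. If $\hat f_0$ is also small in $L^p_\xi L^2_{k-8s}$, they prove decay like $t^{-\vartheta}$ for every $\vartheta<\frac32(\frac12-\frac1p)$, losing more than $|\gamma|$ powers of $\langle v\rangle$.

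Cao, Duan and Li [CDL] treat both signs of $\gamma+2s$. They prove existence in weighted Sobolev spaces and almost optimal decay in Fourier–Lebesgue norms; see also [DL]. To my knowledge, this whole-space theory is limited to $\gamma+2s>-1$ and does not reach the endpoint rate.

On the torus, polynomial tails are treated in Sobolev spaces in [HTT, AMSY1, CHJ], and for bounded data in [AMSY2, SS, HST]. For Gaussian tails, see [GS, AMUXY] for existence and [St] for optimal decay of smooth solutions. Wiener-algebra data with Gaussian tails are treated in [DLSS] on the torus, and in [DSU] in $\mathbb R^3$ with almost optimal decay. Rough solutions in other norms are studied in [CNY, DS]. I do not claim to contain those results, nor the ones for bounded data.

### New results

For $u\in\mathbb R^3$ put $u^+=(u+|u|\sigma)/2$ and $\cos\theta=\sigma\cdot u/|u|$. Define
$$\mathcal N(\Phi)=\|\Phi\|_0^2+\iint b\,|\Phi(u^+)-\Phi(u)|^2d\sigma\,du,\qquad[\Phi]^2=\|\Phi\|_{H^s}^2+\mathcal N(\Phi),$$
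and $\|f\|_{D_k}=[\langle v\rangle^{k+\gamma/2}f]$. By Lemma 2.2(i)–(ii) below, $D_k$ is the dissipation space $H^{s,*}_v(\langle v\rangle^k)$ of [CG].

Let $\kappa=|\xi|/\langle\xi\rangle$. For $g=g(t,v)$ set
$$\|g\|_{X_k}=\|g\|_{L^\infty_tL^2_k}+\|g\|_{L^2_tD_k},\qquad\|g\|_{E_k}=\|g\|_{L^\infty_tL^2_k}+\|g^\perp\|_{L^2_tD_k}+\kappa\|\pi g\|_{L^2_tD_k}.$$
For any norm $Z$, let $\|f\|_{\mathcal F^{q,r}Z}=\big\|\langle\xi\rangle^r\|\hat f(\xi)\|_Z\big\|_{L^q_\xi}$ and $\mathcal F^q=\mathcal F^{q,0}$. Thus $\mathcal F^{2,r}L^2_k=H^r_xL^2_k$. Finally, let
$$\|f_0\|_{\mathcal W_k}=\int(1+|\xi|^{-1})\|\hat f_0(\xi)\|_k\,d\xi,\qquad k_*=\frac92+\frac{|\gamma|}2 .$$

**Theorem 1.** *Let $\gamma+2s>-3/2$, $k>k_*$, and $\|f_0\|_{\mathcal W_k}\le\varepsilon$. Here $\varepsilon>0$ depends only on the kernel and on the exponents in each statement.*

*(a) Equation (1.1) has a global solution with $\|f\|_{\mathcal F^1X_k}\lesssim\|f_0\|_{\mathcal W_k}$, depending analytically on $f_0$. It is the only distributional solution whose $\mathcal F^1X_k$ norm is finite on bounded time intervals. If $\mu+f_0\ge0$, then $\mu+f\ge0$.*

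*(b) Let $1\le q\le\infty$, $r\ge0$ and $K>k_*$, with $r=0$ or $K\le k$. Then*
$$\|f\|_{\mathcal F^{q,r}E_K}\lesssim\|f_0\|_{\mathcal F^{q,r}L^2_K}.$$

*(c) In addition, let $q<p\le\infty$ and $\vartheta=\frac32(\frac1q-\frac1p)$. If $K_0:=K-\vartheta\gamma_->k_*$ and $K_1>k_*$, then*
$$\|f(t)\|_{\mathcal F^{q,r}L^2_{K_0}}\lesssim(1+t)^{-\vartheta}\big(\|f_0\|_{\mathcal F^{q,r}L^2_K}+\|f_0\|_{\mathcal F^pL^2_{K_1}}\big).$$

*(d) The decay exponent in (c) cannot be increased. If $f_0\in\mathcal F^\infty L^2_k$ and $\liminf_{\xi\to0}\|\pi\hat f_0(\xi)\|_0>0$, then $\|\pi f(t)\|_{\mathcal F^qL^2}\ge c(f_0)(1+t)^{-3/(2q)}$ with $c(f_0)>0$.*

The norms on the right in (b) and (c) need not be small. The hypothesis in (d) holds if $f_0\in L^1_xL^2_k$ has nonzero total mass, momentum or energy.

The remaining potentials are covered using two velocity derivatives. For $Z=L^2$ or $D$, set
$$\|g\|_{\tilde Z_k}=\sum_{|\beta|\le2}\langle\xi\rangle^{2-|\beta|}\|\partial_v^\beta g\|_{Z_{k+|\beta|\gamma}},\tag{1.2}$$
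and build $\tilde X_k,\tilde E_k,\tilde{\mathcal W}_k$ from these norms as above.

**Theorem 2.** *Let $\gamma+2s\le-3/2$. Replace all norms by their tilde versions, replace $k_*$ by $\frac92+\frac52|\gamma|$, and take $K,K_1\le k$. Then all statements of Theorem 1 other than nonnegativity hold.*

For example, it suffices in Theorem 2 that $\langle v\rangle^kf_0$ be small in $H^4_{x,v}$. Nonnegativity in that range is not addressed here.

**Comparison.** The space $\mathcal W_k$ contains $H^r_xL^2_k$ for every $r>3/2$, and $\mathcal F^1L^2_k\cap\mathcal F^pL^2_k$ for every $p>3/2$. It is the Wiener algebra at high frequencies, and the critical Navier–Stokes space of Lei and Lin [LL] at low frequencies. The weight $k=6$ is always admissible in Theorem 1.

Under the hypotheses of [CG], apply Theorem 1 with the weight $k-6s$. Take $q=2$, $K_1=k-8s$, and $(r,K)=(0,k)$ or $(3,k-6s)$. This gives their energy estimate. It also gives their decay estimate at the endpoint, with a loss of at most $\frac34|\gamma|$ in the weight and without smallness in $L^p_\xi$.

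**Method.** The trilinear estimate in [CG, §2.2] loses a factor $\langle v\rangle^{2s}$, which is compensated by lowering the weight at each $x$-derivative. Proposition 3.1 removes this loss. The nonsymmetric part of $Q$ is essentially a fractional power of the dilation generator, and for $s<1$ the symmetric part controls it. The problem then becomes a fixed point for a bounded bilinear map.

We quote one estimate from the literature. Let $|g|_\mu=\|\mu^{-1/2}g\|_0$ and $\mathcal E(g)=-\int Lg\,\bar g\,\mu^{-1}dv$, a nonnegative Hermitian form. By [AMUXY, Propositions 2.1 and 2.2], for $\gamma>-3$, $0<s<1$ and $\mu^{-1/2}g$ Schwartz,
$$\|\langle v\rangle^{\gamma/2}\mu^{-1/2}g^\perp\|_{H^s}^2\lesssim\mathcal E(g)\lesssim\|\langle v\rangle^{s+\gamma/2}\mu^{-1/2}g\|_{H^s}^2.\tag{1.3}$$

## 2. The dissipation norm

Let $u=v-v_*$, $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$. Write $\sigma=\cos\theta\,u/|u|+\sin\theta\,\omega$ with $\omega\perp u$. Then $b\,d\sigma=dm(\theta)\,d\omega$, where $d\omega$ is normalized and $dm\lesssim\theta^{-1-2s}d\theta$. The reverse inequality holds for small $\theta$. We have
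$$v'-v_*=u^+=c_\theta(c_\theta u+s_\theta|u|\omega),\qquad|v'-v_*|=c_\theta|u|,\qquad|v'-v|=s_\theta|u|.$$
Every point of the segment $[v,v']$ is at distance between $|u|/\sqrt2$ and $|u|$ from $v_*$.

By rotation invariance, the directions of $u^+$ and $u^+-u$ are uniformly distributed when that of $u$ is. Polar coordinates therefore give, for fixed $\theta$,
$$\iint\Phi(v')\,d\omega\,dv=c_\theta^{-3}\int\Phi,\qquad\iint\Phi(v')\,d\omega\,dv_*=s_\theta^{-3}\int\Phi.\tag{2.1}$$
In particular $T_\theta\Phi(u)=c_\theta^{3/2}\int\Phi(u^+)\,d\omega$ is a contraction on $L^2$. The separation of its radial and spherical parts below is in the spirit of He [He].

**Lemma 2.1 (sector condition).** *We have*
$$\mathcal N(\Phi)\approx\|\Phi\|_0^2+\int\operatorname{Re}((1-T_\theta)\Phi,\Phi)_0\,dm,\tag{2.2}$$
*and, for each $\alpha\in\mathbb R$,*
$$\int|(\Phi,(c_\theta^\alpha T_\theta-1)\Psi)_0|\,dm\lesssim\mathcal N(\Phi)^{1/2}\mathcal N(\Psi)^{1/2}.\tag{2.3}$$
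*Also $\mathcal N(\Phi)\approx\mathcal N(\check\Phi)$, where $\check\Phi$ denotes the Fourier transform in velocity.*

*Proof.* By (2.1),
$$\iint|c_\theta^{3/2}\Phi(u^+)-\Phi(u)|^2d\omega\,du=2\operatorname{Re}((1-T_\theta)\Phi,\Phi)_0 .$$
Since $1-c_\theta=O(\theta^2)$, (2.2) follows.

Define the self-adjoint operator $A$ by $e^{itA}\Phi=e^{3t/2}\Phi(e^t\cdot)$. It commutes with the spherical harmonic degree $n$. Let $\tau$ be its spectral variable. By the Funk–Hecke formula, $T_\theta$ is the multiplier
$$t_\theta=c_\theta^{i\tau}P_n(c_\theta),$$
where $P_n$ is the Legendre polynomial. On $[-1,1]$ we have $|P_n|\le1$, $|P_n'|\le P_n'(1)=n(n+1)/2$ and $|P_n''|\lesssim n^4$.

Put $\Lambda=1+n^2+|\tau|$. Then $|1-c_\theta^\alpha t_\theta|\lesssim\min(1,\Lambda\theta^2)$, so
$$\int|1-c_\theta^\alpha t_\theta|\,dm\lesssim\Lambda^s.\tag{2.4}$$
For $\theta\le\delta\Lambda^{-1/2}$, with $\delta$ small and fixed,
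$$1-\operatorname{Re}t_\theta=1-P_n(c_\theta)+P_n(c_\theta)\big(1-\cos(\tau\log c_\theta)\big)\gtrsim n^2\theta^2+\tau^2\theta^4.$$
Hence
$$1+\int(1-\operatorname{Re}t_\theta)\,dm\gtrsim1+n^2\Lambda^{s-1}+\tau^2\Lambda^{s-2}\gtrsim\Lambda^s.$$
Thus $\mathcal N(\Phi)\approx\|\Lambda^{s/2}\Phi\|_0^2$, and (2.3) follows from (2.4) by Cauchy–Schwarz. The Fourier transform preserves $n$ and changes $A$ into $-A$, which proves the last claim. ∎

Let $\mathcal N_a(\Phi)=\mathcal N(\Phi(a+\cdot))$. In the rest of this section, primes refer to collisions with $v_*=a$. Let
$$W_\Phi(v)=\int\frac{|\Phi(v+z)-\Phi(v)|^2}{|z|^{3+2s}}dz,\qquad\text{so that}\quad\int W_\Phi=C\|\Phi\|_{\dot H^s}^2.$$

**Lemma 2.2.**

*(i) $\mathcal N_a(\Phi)\lesssim\mathcal N_{a_0}(\Phi)+|a-a_0|^{2s}\|\Phi\|_{H^s}^2$.*

*(ii) For each unit ball $\mathsf B$, $[\Phi]^2\le C_{\mathsf B}\int_{\mathsf B}\mathcal N_a(\Phi)\,da$.*

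*(iii) If $|\psi|+|v-a||\nabla\psi|\le1$, then $\mathcal N_a(\psi\Phi)\lesssim\mathcal N_a(\Phi)$.*

*(iv) For $j\in\mathbb R$, uniformly in $a$ and $0\le r_1<r_2$,*
$$\int_{r_1\le|v-a|\le r_2}\int|v-a|^jb\,|\Phi'-\Phi|^2d\sigma\,dv\lesssim\int_{r_1/2\le|v-a|\le r_2}|v-a|^{j+2s}W_\Phi\,dv.$$

*Proof.* By Lemma 2.1,
$$\mathcal N_a(\Phi)\approx\|\Phi\|_0^2+\iint b\,|\check\Phi(\eta^+)-e^{ia\cdot(\eta-\eta^+)}\check\Phi(\eta)|^2d\sigma\,d\eta,\qquad|\eta-\eta^+|=s_\theta|\eta|.$$
Since $\int\min(1,\theta^2R^2)\,dm\lesssim R^{2s}$, this gives (i).

For (ii) we argue as in [ADVW]. The modulus of the mean of $e^{ia\cdot z}$ over $\mathsf B$ is at most $1-c\min(1,|z|^2)$. So the mean over $\mathsf B$ of the square in the last display is $\gtrsim\min(1,\theta^2|\eta|^2)|\check\Phi(\eta)|^2$. This controls $\|\Phi\|_{H^s}^2$. Then (i) controls $\mathcal N_0(\Phi)$.

Part (iii) follows from $|\psi'-\psi|\lesssim\theta$.

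For (iv) we use an averaging argument from [IS]. Let $M_r(v)=r^{-3}\int_{|z|\le r}|\Phi(v+z)-\Phi(v)|^2dz$. Averaging the triangle inequality over the ball with diameter $[v,v']$ gives
$$|\Phi'-\Phi|^2\lesssim M_{\theta|v-a|}(v)+M_{\theta|v'-a|}(v').$$
Apply (2.1) to the second term, and use $\int_0^\infty M_r\,r^{-1-2s}dr=W_\Phi/(3+2s)$. ∎

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on the unit ball. By (iii), $D_k\subset D_K$ for $K\le k$, and the $\chi_R$, $R\ge1$, are uniformly bounded multipliers on $D_k$. They converge strongly to the identity by dominated convergence.

By (iv), $[\Phi]\lesssim R^s\|\Phi\|_{H^s}$ if $\Phi$ is supported in $|v|\le R$ with $R\ge1$. So $C_c^\infty$ is dense in $D_k$. As $s<1$, a dyadic decomposition also gives
$$[\Phi]\lesssim\|\langle v\rangle\Phi\|_{H^s}.\tag{2.5}$$

Let $D_k^*$ be the dual of $D_k$ for the pairing $(\cdot,\cdot)_k$, so that $\|S\|_{D_k^*}\le\|S\|_{k-\gamma/2}$. If $k>k_*$, then (2.5) shows that $\langle v\rangle^{-2k}\phi\in D_k$ for every collision invariant $\phi$. Hence $\pi$ extends continuously to $D_k^*$.

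With $z_a(v)=\min(\langle a\rangle,\langle v-a\rangle)$, define
$$n_a(G)^2=\int|v-a|^\gamma\Big(z_a^2|G|^2+\int b\,|G'-G|^2d\sigma\Big)dv,$$
$$\nu_a(G)^2=\int_{|v-a|\le1}|v-a|^\gamma\Big(|G|^2+\int b\,|G'-G|^2d\sigma\Big)dv.$$
For $|v-a|\le1$ we have $|\langle v'\rangle^j-\langle v\rangle^j|\lesssim\theta\langle a\rangle^j$. Hence
$$\nu_a(\langle\cdot\rangle^jG)\approx\langle a\rangle^j\nu_a(G)\qquad(j\in\mathbb R).\tag{2.6}$$

**Lemma 2.3.** *If $G=\langle v\rangle^kg$, then*
$$n_a(G)\lesssim\langle a\rangle^{3/2}\|g\|_{D_k}+\nu_a(G).\tag{2.7}$$
*Moreover,*
$$\|\nu_a(\Phi)\|_{L^j_a}\lesssim\|\Phi\|_{H^s},\qquad\|\langle a\rangle^{-3/2}\nu_a(G)\|_{L^j_a}\lesssim\|g\|_{D_k}\tag{2.8}$$
*for $j=2$, and also for $j=4$ if $\gamma+2s>-3/2$.*

*Proof.* Let $\Phi=\langle v\rangle^{\gamma/2}G$. We split $n_a(G)^2$ into three regions. The region $|v-a|\le1$ contributes $\lesssim\nu_a(G)^2$.

If $|v-a|\ge4\langle a\rangle$, then $\langle\cdot\rangle\approx|v-a|$ on $[v,v']$. So $|v-a|^{\gamma/2}|G'-G|\lesssim|\Phi'-\Phi|+\theta|\Phi|$. By Lemma 2.2(i), this region contributes $\lesssim\mathcal N_a(\Phi)+\langle a\rangle^2\|\Phi\|_0^2\lesssim\langle a\rangle^2[\Phi]^2$.

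If $1\le|v-a|\le4\langle a\rangle$, we may replace $G$ by $\chi_{5\langle a\rangle}G$. By Lemma 2.2(iv), this region contributes
$$\lesssim\langle a\rangle^{(\gamma+2)_+}\|\chi_{5\langle a\rangle}G\|_{H^s}^2\lesssim\langle a\rangle^{(\gamma+2)_++\gamma_-}\|\Phi\|_{H^s}^2.$$
The exponent is at most $3$. This proves (2.7).

Let $\Omega_\lambda=|v|^\lambda1_{|v|\le1}$. Lemma 2.2(iv) gives
$$\nu_a(\Phi)^2\lesssim(\Omega_{\gamma+2s}*W_\Phi+\Omega_\gamma*|\Phi|^2)(a).$$
Both kernels are integrable, which settles $j=2$. If $\gamma+2s>-3/2$, then $\Omega_{\gamma+2s}\in L^2$, and $\Omega_\gamma\in L^{i_1}$ with $1/i_1=\min(1,\frac12+\frac{2s}3)$. By Sobolev embedding, $|\Phi|^2\in L^{i_2}$ with $1/i_2=\max(\frac12,1-\frac{2s}3)$. Young's inequality settles $j=4$. The second bound in (2.8) follows from the first by (2.6). ∎

## 3. The collision operator

**Proposition 3.1.** *Let $k>k_*$ and $\ell>9/2$. Then*
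$$\begin{aligned}|(Q(f,g),h)_k|\lesssim{}&\big(\|f\|_\ell\|g\|_{D_k}+\|f\|_{D_k}\|g\|_\ell\big)\|h\|_{D_k}\\&+\int\langle a\rangle^{2k}\big(|f(a)|\nu_a(g)+|g(a)|\nu_a(f)\big)\nu_a(h)\,da.\end{aligned}\tag{3.1}$$
*If $\gamma+2s>-3/2$, then*
$$\|Q(f,g)\|_{D_k^*}\lesssim\|f\|_\ell\|g\|_{D_k}+\|f\|_{D_k}\|g\|_\ell.\tag{3.2}$$
*For every $\gamma\in(-3,1]$ and every Schwartz function $\varphi$, the operators $Q(\varphi,\cdot)$ and $Q(\cdot,\varphi)$ are bounded from $D_k$ to $D_k^*$, and*
$$\operatorname{Re}(Lf,f)_k\le-c\|f\|_{D_k}^2+C\|f\|_0^2.\tag{3.3}$$

We prove this for Schwartz functions and extend $Q$ by density. The identity $\pi(Q(f,g)+Q(g,f))=0$ persists.

*Proof.* We may assume $\ell<k-|\gamma|/2$. Let $F,G,H$ be $f,g,h$ multiplied by $\langle v\rangle^k$. Put
$$\alpha=k-\tfrac\gamma2-\tfrac32>3,\qquad G_a(u)=|u|^{\gamma/2}G(a+u),\qquad q_a(G)^2=\int|v-a|^\gamma\frac{\langle a\rangle^2}{\langle v\rangle^2}|G|^2dv.$$
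Since $|u^+|=c_\theta|u|$ and $\langle a\rangle/\langle v\rangle\lesssim z_a(v)$, we have $\mathcal N(G_a)^{1/2}+q_a(G)\lesssim n_a(G)$.

**Step 1: expansion of the weight.** We use an expansion of the type in [AMSY1]. Set
$$\lambda=c_\theta\langle v\rangle,\qquad\lambda_*=s_\theta\langle v_*\rangle,\qquad\zeta=c_\theta s_\theta|u|\,\omega\cdot v_*.$$
From $v'=c_\theta^2v+s_\theta^2v_*+c_\theta s_\theta|u|\omega$ we get $\langle v'\rangle^2=\lambda^2+\lambda_*^2+2\zeta$. Also $\int\zeta\,d\omega=0$, and $|\zeta|\le\lambda\lambda_*$ because $|u||\omega\cdot v_*|\le|v\wedge v_*|$.

Taylor expansion about the larger of $\lambda^2$ and $\lambda_*^2$ gives
$$\langle v'\rangle^k=\lambda^k+\lambda_*^k+k\lambda^{k-2}\zeta+R_1+R_2,\qquad|R_1|\lesssim\lambda^{k-2}\lambda_*^2,\quad|R_2|\lesssim\lambda\lambda_*^{k-1}.$$
Here $R_1$ and $R_2$ are the remainders on $\{\lambda_*\le\lambda\}$ and $\{\lambda_*>\lambda\}$ respectively.

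The weak form
$$(Q(f,g),h)_k=\int Bf_*g\,\big(\langle v'\rangle^k\bar H'-\langle v\rangle^k\bar H\big),$$
with the $\omega$-integral taken first, is therefore the sum of
$$I_1=\int Bf_*G\,(c_\theta^k\bar H'-\bar H),\qquad I_2=\int Bs_\theta^kF_*g\,\bar H',$$
$$I_3=\int Bf_*g\,\big(k\lambda^{k-2}\zeta(\bar H'-\bar H)+R_1\bar H'\big),\qquad I_4=\int Bf_*g\,R_2\bar H'.$$

**Step 2: the four terms.** We have exactly
$$I_1=\int f(a)\int(G_a,(c_\theta^\alpha T_\theta-1)H_a)_0\,dm\,da.\tag{3.4}$$
By (2.3), $|I_1|\lesssim\int|f(a)|n_a(G)n_a(H)\,da$.

For $I_2$ and $I_4$, fix $v=a$. By (2.1), $\iint|u|^\gamma|H'|^2d\omega\,dv_*=s_\theta^{-3-\gamma}\|H_a\|_0^2$. Cauchy–Schwarz and $\int s_\theta^{\alpha-1}dm<\infty$ give
$$|I_2|\le\int s_\theta^\alpha\,dm\int|g(a)|\,\|F_a\|_0\|H_a\|_0\,da,\qquad|I_4|\lesssim\int|g(a)|q_a(F)n_a(H)\,da.\tag{3.5}$$

For $I_3$, fix $v_*=a$. Since $z_a(v)\approx z_a(v')$, the integrand is bounded by a constant times
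$$B\,|f(a)|\cdot\theta\frac{\langle a\rangle}{\langle v\rangle}|G|\cdot\big(|H'-H|+\theta z_a(v')|H'|\big).$$
Cauchy–Schwarz and (2.1) give
$$|I_3|\lesssim\int|f(a)|q_a(G)n_a(H)\,da.\tag{3.6}$$
Altogether,
$$|(Q(f,g),h)_k|\lesssim\int\big(|f(a)|n_a(G)+|g(a)|n_a(F)\big)n_a(H)\,da.$$

**Step 3: upper bounds.** We have $\|\langle\cdot\rangle^3f\|_{L^1\cap L^2}\lesssim\|f\|_\ell$. So (2.7) and (2.8) with $j=2$ yield
$$\int|f|\,n_a(G)n_a(H)\,da\lesssim\|f\|_\ell\|g\|_{D_k}\|h\|_{D_k}+\int|f|\,\nu_a(G)\nu_a(H)\,da.$$
With (2.6), this proves (3.1). Hölder's inequality and (2.8) with $j=4$ prove (3.2).

If $\varphi$ is Schwartz, then $\langle a\rangle^3\varphi(a)$ and $\nu_a(\varphi)$ are bounded. Hence, for every $\gamma$,
$$\int|\varphi|\,n_a(G)n_a(H)\,da\lesssim\|g\|_{D_k}\|h\|_{D_k},\qquad\int|f|\,n_a(\varphi)n_a(H)\,da\lesssim\|f\|_\ell\|h\|_{D_k}.\tag{3.7}$$
This gives the boundedness of $Q(\varphi,\cdot)$ and $Q(\cdot,\varphi)$.

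**Step 4: coercivity.** Write $I_j=I_j(f,g,h)$, and expand $(Lf,f)_k$ into eight terms.

By (3.7), the terms $I_2,I_4$ at $(\mu,f,f)$ and $I_1,I_3$ at $(f,\mu,f)$ are $O(\|f\|_\ell\|f\|_{D_k})$. Next, $\int\mu(a)q_a(F)^2da\lesssim\|f\|_{k+\gamma/2-1}^2$. So by (3.5)–(3.7), $I_3(\mu,f,f)$ and $I_4(f,\mu,f)$ are $O(\|f\|_{k+\gamma/2-1}\|f\|_{D_k})$. Interpolating the weights, these six terms are at most $\delta\|f\|_{D_k}^2+C_\delta\|f\|_0^2$ for any $\delta>0$.

For the other two terms, (3.4) and (3.5) give
$$\begin{aligned}&\operatorname{Re}I_1(\mu,f,f)+|I_2(f,\mu,f)|\\&\quad\le-\iint\mu(a)\Big((1-c_\theta^\alpha-s_\theta^\alpha)\|F_a\|_0^2+c_\theta^\alpha\operatorname{Re}((1-T_\theta)F_a,F_a)_0\Big)dm\,da.\end{aligned}$$
Since $\alpha>2$, we have $1-c_\theta^\alpha-s_\theta^\alpha>0$. By (2.2), the right side is at most $-c\int\mu(a)\mathcal N(F_a)\,da$.

Finally, let $\psi_1=\chi_2$ and $\psi_2=1-\chi_2$. Choose unit balls $\mathsf B_i$ at distance at least $1$ from $\operatorname{supp}\psi_i$. Apply Lemma 2.2(ii), and then (iii) with the multiplier $\psi_i\langle v\rangle^{\gamma/2}|v-a|^{-\gamma/2}$. This gives $\|\psi_if\|_{D_k}^2\lesssim\int_{\mathsf B_i}\mathcal N(F_a)\,da$, and (3.3) follows. ∎

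## 4. The linearized equation

In this section $\gamma\in(-3,1]$ is arbitrary. Fix $k>k_*$ and $\frac92<\ell<k-\frac{|\gamma|}2$. Then $\|\cdot\|_\ell$ controls all moments of order at most three, and it is dominated by both $\|\cdot\|_k$ and $\|\cdot\|_{D_k}$. The embedding $D_k\subset L^2_\ell$ is compact. For $\xi\ne0$, consider
$$\partial_tf+iv\cdot\xi f=Lf+S,\qquad f(0)=f_0\in L^2_k,\qquad S\in L^2_{\rm loc}D_k^*.\tag{4.1}$$

**Solvability.** Let $V=L^2_k\cap D_k$. Equation (4.1) has a unique solution in $L^2_{\rm loc}V$. It is continuous in $L^2_k$ and satisfies $\frac12\frac d{dt}\|f\|_k^2=\operatorname{Re}(Lf+S,f)_k$.

For existence, replace $v\cdot\xi$ by $\chi_Rv\cdot\xi$, apply Lions' theorem using (3.3), and pass to the weak limit. This construction also gives measurability in $\xi$.

For any solution, $\partial_t(\chi_Rf)\in L^2_{\rm loc}V^*$. So the energy identity holds for $\chi_Rf$ and $(\chi_R-\chi_{R'})f$, with no contribution from $iv\cdot\xi$. Letting $R,R'\to\infty$ gives continuity, the identity for $f$, and uniqueness. All of this remains true if a bounded operator on $L^2_k$ is added to $L$.

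**Proposition 4.1.** *If $\pi S=0$, then, uniformly in $\xi$ and on any time interval starting at $0$,*
$$\|f\|_{E_k}\lesssim\|f_0\|_k+\|S\|_{L^2_tD_k^*},\tag{4.2}$$
$$\|f\|_{X_k}\lesssim\kappa^{-1}\|f_0\|_k+\|S\|_{L^2_tD_k^*}+\|S\|_{L^1_tD_k^*}.\tag{4.3}$$

*Proof.* As in [GMM, BMM, CG], we split $f=h+g$ into a polynomial and a Gaussian part. At low frequencies we arrange that $\pi h=0$.

**Step 1: the polynomial part.** Let $Z$ be $D_k$ or $D_k\cap\ker\pi$. The functionals $(\cdot,e)_k$ with $e\in C_c^\infty\cap Z$ separate the points of $Z$. This is clear in the first case. In the second, if they all vanish at $h$, then $\phi=\langle v\rangle^{2k}h$ is a collision invariant, and $\pi h=0$ gives $\int|\phi|^2\langle v\rangle^{-2k}=0$.

For $\delta>0$, the set $\{h\in Z:\|h\|_\ell=1,\ \delta\|h\|_{D_k}^2\le1\}$ is compact in $L^2_\ell$. Hence there are finitely many $e_j\in C_c^\infty\cap Z$ such that
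$$\|h\|_\ell^2\le\delta\|h\|_{D_k}^2+\sum_j|(h,e_j)_k|^2\qquad(h\in Z).\tag{4.4}$$
Let $\mathcal Ah=M\sum_j(h,e_j)_ke_j$, and define $\mathcal R$ as follows.

- If $|\xi|\le1$, take $Z=D_k\cap\ker\pi$ and $\mathcal Rh=\mathcal Ah-\pi(iv\cdot\xi h)$.
- If $|\xi|>1$, take $Z=D_k$ and $\mathcal Rh=\mathcal Ah$.

Solve
$$\partial_th+iv\cdot\xi h=Lh-\mathcal Rh+S,\qquad h(0)=f_0^\perp.$$
If $|\xi|\le1$, testing against collision invariants times $\chi_R$ and letting $R\to\infty$ gives $\partial_t\pi h=0$. In that case also $|(\pi(iv\cdot\xi h),h)_k|\lesssim\|h\|_\ell^2$. Thus $h(t)\in Z$ in both cases. Taking $M$ large and then $\delta$ small, (3.3) and (4.4) give
$$\|h\|_{X_k}\lesssim\|f_0\|_k+\|S\|_{L^2_tD_k^*}.\tag{4.5}$$
Every Schwartz seminorm of $\mu^{-1/2}\mathcal Rh$ is $\lesssim\|h\|_{D_k}$, and $|\pi\mathcal Rh|_\mu\lesssim\kappa\|h\|_{D_k}$.

**Step 2: the Gaussian part.** It remains to solve
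$$\partial_tg+iv\cdot\xi g=Lg+\mathcal Rh,\qquad g(0)=\pi f_0.$$
First let $g$ be the Galerkin approximation, for $|\cdot|_\mu$, in the space of polynomials of degree at most $N$ times $\mu$, where $N\ge3$. By (1.3),
$$\tfrac12\tfrac d{dt}|g|_\mu^2+\mathcal E(g)\le C\|h\|_{D_k}\big(\mathcal E(g)^{1/2}+\kappa|\pi g|_\mu\big).\tag{4.6}$$

We now use Kawashima's compensating functional, as in [St]. Write
$$\pi g=\big(\rho+U\cdot v+\Theta\tfrac{|v|^2-3}2\big)\mu,\qquad\Sigma=\int\big(v\otimes v-\tfrac{|v|^2}3I\big)g,\qquad J=\int v(|v|^2-5)g,$$
and put $y=\mathcal E(g)^{1/2}+\|h\|_{D_k}$. Then $|\Sigma|+|J|\lesssim y$. By Cauchy–Schwarz for $\mathcal E$, the moments of $Lg$ are $O(y)$. Taking moments of the equation gives
$$\dot\rho=-i\xi\cdot U+O(|\xi|y),\qquad\dot U=-i\xi(\rho+\Theta)+O(|\xi|y),\qquad\dot\Theta=-\tfrac23i\xi\cdot U+O(|\xi|y),$$
$$\dot\Sigma=-i\big(\xi\otimes U+U\otimes\xi-\tfrac23(\xi\cdot U)I\big)+O(\langle\xi\rangle y),\qquad\dot J=-5i\xi\Theta+O(\langle\xi\rangle y).$$
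Let
$$\Psi=\langle\xi\rangle^{-2}\operatorname{Re}\big(J\cdot\overline{i\xi\Theta}+2\Sigma:\overline{i\xi\otimes U}+U\cdot\overline{i\xi\rho}\big).$$
Then $|\Psi|\lesssim|g|_\mu^2$, and
$$\dot\Psi\le-\kappa^2\big(5|\Theta|^2+|U|^2+|\rho|^2-|\rho||\Theta|\big)+Cy(\kappa|\pi g|_\mu+y)\le-c\kappa^2|\pi g|_\mu^2+Cy^2.$$
Adding a small multiple of this to (4.6) yields, uniformly in $N$ and $\xi$,
$$\sup_t|g|_\mu^2+\int\big(\mathcal E(g)+\kappa^2|\pi g|_\mu^2\big)dt\lesssim\|f_0\|_k^2+\|h\|_{X_k}^2.\tag{4.7}$$
By (1.3) and (2.5), the left side controls $\|g\|_{E_k}^2$.

For $\phi\in C_c^\infty$, the Hermite truncations $\phi_N$ satisfy $\mu^{1/2}(\phi-\phi_N)\to0$ in the Schwartz space. By (4.7) and the upper bound in (1.3), the error made by testing with $\phi$ instead of $\phi_N$ tends to zero. So a weak limit in $L^2_{\rm loc}V$ solves the equation for $g$. By uniqueness $f=h+g$, and (4.2) follows from (4.5) and (4.7).

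**Step 3: proof of (4.3).** The contribution of $f_0$ is covered by (4.2). So let $f_0=0$. Only $\|\pi f\|_{L^2_t}$ remains to be bounded.

Let $Y=D_k^*\cap\ker\pi$, a Hilbert space. By (4.2), each of the five components of $\pi f(t)$ is a linear functional of $S\in L^2(0,t;Y)$, bounded uniformly in $t$ and $\xi$. The Riesz theorem and invariance under time translation give
$$\pi f(t)=\int_0^t\mathcal K(t-t')S(t')\,dt',\qquad\int_0^\infty\|\mathcal K(t)\|_{Y\to\mathbb C^5}^2\,dt\lesssim1.$$
By Young's inequality, $\|\pi f\|_{L^2_t}\lesssim\|S\|_{L^1_tD_k^*}$. ∎

## 5. Proof of Theorem 1

Let $\Gamma(f,g)=\frac12(Q(f,g)+Q(g,f))$, so that $\pi\Gamma=0$. For functions of $x$,
$$\widehat{\Gamma(f,g)}(\xi)=(2\pi)^{-3/2}\int\Gamma(\hat f(\xi-\eta),\hat g(\eta))\,d\eta.$$
Fix $\ell>9/2$ such that $\ell+|\gamma|/2$ is smaller than all the weights $k,K,K_0,K_1$ in use.

### Existence

By (3.2),
$$\|\Gamma(f,g)\|_{L^2_tD_k^*}+\|\Gamma(f,g)\|_{L^1_tD_k^*}\lesssim\|f\|_{X_k}\|g\|_{X_k}.$$
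Let $\mathcal Uf_0$ solve the linearized equation with datum $f_0$ and no source. Let $\mathcal B(f,g)$ solve it with zero datum and source $\Gamma(f,g)$. Integrating (4.3) in $\xi$ gives
$$\|\mathcal Uf_0\|_{\mathcal F^1X_k}\lesssim\|f_0\|_{\mathcal W_k},\qquad\|\mathcal B(f,g)\|_{\mathcal F^1X_k}\lesssim\|f\|_{\mathcal F^1X_k}\|g\|_{\mathcal F^1X_k}.$$
For small $\varepsilon$, the map $f\mapsto\mathcal Uf_0+\mathcal B(f,f)$ is a contraction on the ball of radius $C\|f_0\|_{\mathcal W_k}$. Its fixed point solves (1.1). It is analytic in $f_0$ by the implicit function theorem.

### Proof of (b)

Splitting $g=g^\perp+\pi g$ gives
$$\|f\|_\ell\|g\|_{D_K}\lesssim\|f\|_k\|g^\perp\|_{D_K}+\|f\|_{D_k}\|g\|_K.$$
If $K\le k$, then also $\|f\|_{D_K}\|g\|_\ell\lesssim\|f\|_{D_k}\|g\|_K$. In that case (3.2) gives
$$\|\Gamma(f,g)\|_{L^2_tD_K^*}\lesssim\|f\|_{X_k}\|g\|_{E_K}.\tag{5.1}$$

We claim that, under the hypotheses of (b), for every function $w(t)\ge0$,
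$$\|wQ(f,f)\|_{\mathcal F^{q,r}L^2_tD_K^*}\lesssim\|f\|_{\mathcal F^1X_k}\|wf\|_{\mathcal F^{q,r}E_K}.\tag{5.2}$$
If $r=0$, the two terms of (3.2) contribute equally to the convolution, so the bound on $\|f\|_\ell\|g\|_{D_K}$ suffices. If $K\le k$, restrict the convolution by symmetry to $|\eta|\ge|\xi-\eta|$, where $\langle\xi\rangle\le2\langle\eta\rangle$, and use (5.1). In both cases Young's inequality gives (5.2).

By (4.2) and (5.2), the Picard iterates starting from $0$ satisfy
$$\|f^{n+1}\|_{\mathcal F^{q,r}E_K}\le C\|f_0\|_{\mathcal F^{q,r}L^2_K}+C\varepsilon\|f^n\|_{\mathcal F^{q,r}E_K}.$$
Part (b) follows by lower semicontinuity.

### Uniqueness

Let $f_1$ be another solution in the stated class. By Section 4, $\hat f_1(\cdot,\xi)$ is continuous in $L^2_k$ for almost every $\xi$. Suppose that $f_1=f$ up to time $t_0\ge0$.

By dominated convergence, the $\mathcal F^1X_k$ norm of $f_1$ on $[t_0,t_0+\tau]$ tends to $\|f(t_0)\|_{\mathcal F^1L^2_k}\lesssim\varepsilon$ as $\tau\to0$. The difference $d=f-f_1$ has source $\Gamma(f+f_1,d)$. For small $\tau$, (4.2) and (5.1) give $\|d\|_{\mathcal F^1E_k}\le C\varepsilon\|d\|_{\mathcal F^1E_k}$ on this interval. So $d=0$ there, and hence for all times.

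### Proof of (c)

Work on $[0,T]$, with $w=(1+t)^{\vartheta+1}$, $g=\hat f(\cdot,\xi)$ and $S=\widehat{Q(f,f)}(\cdot,\xi)$. Square (4.2) on $[t_1,t_2]$, integrate it in $t_1\in(0,t_2)$ against $(w^2)'(t_1)$, and add the case $t_1=0$. This gives
$$\|wg\|_{E_{K_0}}^2\lesssim\|g(0)\|_{K_0}^2+\|wS\|_{L^2_tD_{K_0}^*}^2+\int_0^T\frac{w^2}{1+t}\|g\|_{K_0}^2\,dt.$$

For the part $g^\perp$ in the last integral, use
$$(1+t)^{-1}\le\delta\langle v\rangle^\gamma+C_\delta(1+t)^{-1-2\vartheta}\langle v\rangle^{2\vartheta\gamma_-}.$$
For the part $\pi g$, note that $(1+t)^{-1}\le\delta\kappa^2$ unless $1+t\le(\delta\kappa^2)^{-1}$. Absorbing the terms with the factor $\delta$, we obtain
$$\|wg\|_{E_{K_0}}\lesssim\|wS\|_{L^2_tD_{K_0}^*}+(1+T)\|g\|_{E_K}+\min(1+T,\kappa^{-2})^{\vartheta+1}\sup_t|\pi g|_\mu.$$

Multiply by $\langle\xi\rangle^r$ and take the $L^q_\xi$ norm. The left side is finite by (b), and the first term on the right is absorbed by (5.2). For $|\xi|\ge1$, the third term is dominated by the second.

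For $|\xi|\le1$, let $1/j=1/q-1/p$, so that $3/j=2\vartheta$. By scaling,
$$\big\|\min(1+T,2|\xi|^{-2})^{\vartheta+1}\big\|_{L^j_\xi}\lesssim1+T.$$
Hölder's inequality now gives
$$(1+T)^{\vartheta+1}\|f(T)\|_{\mathcal F^{q,r}L^2_{K_0}}\lesssim(1+T)\big(\|f\|_{\mathcal F^{q,r}E_K}+\|f\|_{\mathcal F^pE_{K_1}}\big).$$
Two applications of (b) finish the proof.

### Proof of (d)

The conservation laws read
$$\partial_t\pi\hat f+i\pi(v\cdot\xi\,\pi\hat f)=-i\pi(v\cdot\xi\,\hat f^\perp).$$
The flow defined by the left side is unitary for $|\cdot|_\mu$. Therefore
$$|\pi\hat f(t,\xi)|_\mu\ge|\pi\hat f_0(\xi)|_\mu-C|\xi|\sqrt t\,\|\hat f(\xi)\|_{E_k}.\tag{5.3}$$
Under the hypothesis of (d), part (b) with $q=\infty$ bounds the last norm uniformly in $\xi$. So $|\pi\hat f(t,\xi)|_\mu\ge c$ for $|\xi|\le c(1+t)^{-1/2}$, which gives the lower bound.

For general $p$, take $\hat f_0=\delta1_{|\xi|\le R}\,\mu$ with $R=\delta(1+t)^{-1/2}$ and $\delta$ small and fixed. By (5.3) and (b), $\|\pi f(t)\|_{\mathcal F^qL^2}\gtrsim\delta R^{3/q}$. The norms of $f_0$ in (c) are $\lesssim\delta R^{3/p}$. The ratio is $\gtrsim(1+t)^{-\vartheta}$, so (c) fails for every larger exponent.

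### Nonnegativity

Suppose first that $f_0\in H^2_xL^2_{k+2}$. By (b), $f$ is bounded in $H^2_xL^2_k\cap L^2_xL^2_{k+2}$. Hence $v\cdot\nabla_xf$ is bounded in $L^2_xL^2_k$. Write $\mu+f=P-N$ for the decomposition into positive and negative parts, so that $0\le N\le|f|$.

Up to a positive weight, the norm of $V$ is equivalent to an $L^2$ norm of values and differences. So taking positive parts is bounded and continuous on $V$. By truncation and mollification, $P$ and $N$ at fixed $(t,x)$ are limits of nonnegative $C_c^\infty$ functions with disjoint supports. The weak form of $Q$ then gives $(Q(P,P),N)_k\ge0$.

Insert $P=\mu+f+N$. Using (3.2), (3.3) and $\sup_{t,x}\|f\|_k\lesssim\varepsilon$, we get
$$\begin{aligned}-(Q(\mu+f,\mu+f),N)_k&\le\big(LN+2\Gamma(f,N)+Q(N,N),N\big)_k\\&\le C(1+\|f\|_{D_k}^2)\|N\|_k^2.\end{aligned}$$

For almost every $x$, we have $f\in L^2_{\rm loc}V$ and $\partial_tf\in L^2_{\rm loc}V^*$. Mollifying in time gives $\frac12\frac d{dt}\|N\|_k^2=-(\partial_tf,N)_k$. The transport term vanishes after integration in $x$, and $\sup_x\|f\|_{D_k}\in L^2_t$. Grönwall's lemma gives $N=0$.

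For general data, use $f_0^n=e^{\Delta_x/n}\big(e^{-|x|^2/n}\chi_n(v)f_0\big)$. These lie in $H^2_xL^2_{k+2}$ and satisfy $\mu+f_0^n\ge0$. The maps $f_0\mapsto f_0^n$ do not increase the $\mathcal W_k$ norm, because $1+|\xi|^{-1}$ is superharmonic. By density they converge strongly to the identity. Continuous dependence concludes the proof. ∎

## 6. Proof of Theorem 2

Now $\gamma<0$ and $k>\frac92+\frac52|\gamma|$. Thus $k_\beta:=k+|\beta|\gamma$ exceeds $\frac92+\frac{|\gamma|}2$ for $|\beta|\le2$. Define $\tilde D_k^*$ by (1.2) with $Z=D^*$. We prove the tilde versions of (3.2) and of Proposition 4.1.

**The bilinear estimate.** Take the norms of $f$, $g$ and $Q(f,g)$ at the frequencies $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$ respectively. We claim that
$$\|Q(f,g)\|_{\tilde D_k^*}\lesssim\|f\|_{\tilde L^2_{k+\gamma/2}}\|g\|_{\tilde D_k}+\|f\|_{\tilde D_k}\|g\|_{\tilde L^2_{k+\gamma/2}}.\tag{6.1}$$

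Since $\nu_a(g)=\nu_0(g(a+\cdot))$ and $\nu_0$ is a seminorm, $|\nabla_a\nu_a(g)|\le\sum_i\nu_a(\partial_ig)$. Using (2.8) and the embeddings $H^1\subset L^3\cap L^6$ and $W^{1,6}\subset L^\infty$, we get
$$\|\nu_a(g)\|_{L^3_a\cap L^6_a}\lesssim\|g\|_{H^{1+s}},\qquad\|\nu_a(g)\|_{L^\infty_a}\lesssim\|g\|_{H^{2+s}}.$$
By Hölder's inequality, for nonnegative integers with $i+j=2$,
$$\int|f(a)|\nu_a(g)\nu_a(h)\,da\lesssim\|f\|_{H^i}\|g\|_{H^{j+s}}\|h\|_{H^s}.\tag{6.2}$$

By the Leibniz rule, it suffices to bound $(Q(f_1,g_1),h)_{k_\beta}$, where
$$f_1=\langle\xi_1\rangle^{r_1}\partial^{\beta_1}f,\qquad g_1=\langle\xi_2\rangle^{r_2}\partial^{\beta_2}g,\qquad\beta_1+\beta_2=\beta,$$
and $r_1,r_2$ are nonnegative integers with $r_1+r_2=2-|\beta|$. Apply (3.1) with the weight $k_\beta$ and $\ell=k+5\gamma/2$. Its first line is bounded as required.

For the term $|f_1|\nu_a(g_1)\nu_a(h)$, put $i=2-r_1-|\beta_1|$ and $j=2-r_2-|\beta_2|$, so that $i+j=2$. Put also
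$$m_1=k+\tfrac\gamma2+(2-r_1)\gamma,\qquad m_2=k+\tfrac\gamma2+(2-r_2)\gamma,\qquad m_3=k_\beta+\tfrac\gamma2.$$
By (1.2),
$$\|\langle v\rangle^{m_1}f_1\|_{H^i}\lesssim\|f\|_{\tilde L^2_{k+\gamma/2}},\qquad\|\langle v\rangle^{m_2}g_1\|_{H^{j+s}}\lesssim\|g\|_{\tilde D_k},\qquad\|\langle v\rangle^{m_3}h\|_{H^s}\le\|h\|_{D_{k_\beta}}.$$
Moreover $m_1+m_2+m_3=2k_\beta+k+7\gamma/2\ge2k_\beta$. So (2.6) and (6.2) bound this term. The other term is symmetric, and (6.1) follows.

**The linear estimates.** Let $f$ solve (4.1) with $\pi S=0$. Then $y=f^\perp$ solves (4.1) with source $S+S_1$, where
$$S_1=\pi(iv\cdot\xi f)-iv\cdot\xi\,\pi f.$$
Each Schwartz seminorm of $S_1$ has $L^2_t$ norm $\lesssim\langle\xi\rangle\|f\|_{E_k}$.

Apply $\partial^\beta$ with $1\le|\beta|\le2$. This produces two kinds of additional source terms.

- The terms $\xi_j\partial^{\beta'}y$ with $|\beta'|=|\beta|-1$. Since $k_\beta-\gamma/2=k_{\beta'}+\gamma/2$, their $D_{k_\beta}^*$ norm is at most $|\xi|\|\partial^{\beta'}y\|_{D_{k_{\beta'}}}$.
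- The terms $\Gamma(\partial^{\beta-\beta'}\mu,\partial^{\beta'}y)$ with $\beta'<\beta$. By Proposition 3.1, their $D_{k_\beta}^*$ norm is $\lesssim\|\partial^{\beta'}y\|_{D_{k_{\beta'}}}$.

To justify the differentiation, apply the same bounds to difference quotients on bounded time intervals, one derivative at a time. This is legitimate because, by Lemma 2.2(i) and (iii), translations of length at most $1$ are uniformly bounded on each $D_K$ and $D_K^*$.

Now use (3.3) with the weight $k_\beta$, together with $\|\partial^\beta y\|_0\le\delta\|\partial^\beta y\|_{H^s}+C_\delta\|y\|_0$. The energy identity gives
$$\|\partial^\beta y\|_{X_{k_\beta}}\lesssim\|\partial^\beta f_0^\perp\|_{k_\beta}+\|\partial^\beta S\|_{L^2_tD_{k_\beta}^*}+\langle\xi\rangle\Big(\|f\|_{E_k}+\sum_{\beta'<\beta}\|\partial^{\beta'}y\|_{X_{k_{\beta'}}}\Big).$$
Multiply by $\langle\xi\rangle^{2-|\beta|}$ and induct on $|\beta|$, starting from (4.2). This proves (4.2) in the tilde norms. Since $\|f\|_{\tilde X_k}\lesssim\|f\|_{\tilde E_k}+\langle\xi\rangle^2\|f\|_{X_k}$, (4.3) holds in the tilde norms too.

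**Conclusion.** The norm $\tilde L^2_{K+\gamma/2}$ is dominated by both $\tilde L^2_K$ and $\tilde D_K$. It can therefore replace $\|\cdot\|_\ell$ in Section 5, with (6.1) in place of (3.2). This gives the fixed point, and also (5.1) and (5.2) for $K\le k$. The proofs of uniqueness and of (b)–(d) are then unchanged. In (c), the pointwise inequality in $v$ is applied to each $\partial^\beta(g^\perp)$. ∎

## References

- [ADVW] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000).
- [AMUXY] R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential*, J. Funct. Anal. 262 (2012); arXiv:1007.0304.
- [AMSY1] R. Alonso, Y. Morimoto, W. Sun, T. Yang, *Non-cutoff Boltzmann equation with polynomial decay perturbations*, Rev. Mat. Iberoam. 37 (2021).
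- [AMSY2] R. Alonso, Y. Morimoto, W. Sun, T. Yang, *De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation*, J. Stat. Phys. 190 (2023).
- [BMM] M. Briant, S. Merino-Aceituno, C. Mouhot, *From Boltzmann to incompressible Navier–Stokes in Sobolev spaces with polynomial weight*, Anal. Appl. 17 (2019).
- [CDL] C. Cao, R. Duan, Z. Li, *Time-velocity decay of solutions to the non-cutoff Boltzmann equation in the whole space*, Commun. Math. Anal. Appl. 3 (2024); arXiv:2402.02804.
- [CG] K. Carrapatoso, P. Gervais, *Non-cutoff Boltzmann equation with soft potentials in the whole space*, arXiv:2212.04315.
- [CHJ] C. Cao, L.-B. He, J. Ji, *Propagation of moments and sharp convergence rate for inhomogeneous non-cutoff Boltzmann equation with soft potentials*, SIAM J. Math. Anal. 56 (2024).
- [CNY] K. Chen, Q.-H. Nguyen, T. Yang, *Well-posedness of the Boltzmann and Landau equations in critical spaces*, preprint (2025).
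- [DL] R. Duan, Z. Li, *Polynomial tail solutions of the non-cutoff Boltzmann equation near local Maxwellians*, arXiv:2407.08346.
- [DLSS] R. Duan, S. Liu, S. Sakamoto, R. M. Strain, *Global mild solutions of the Landau and non-cutoff Boltzmann equations*, Comm. Pure Appl. Math. 74 (2021).
- [DS] D. Deng, S. Sakamoto, *Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation*, arXiv:2602.15601.
- [DSU] R. Duan, S. Sakamoto, Y. Ueda, *An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\mathbb R^3$*, arXiv:2209.10815.
- [GMM] M. P. Gualdani, S. Mischler, C. Mouhot, *Factorization of non-symmetric operators and exponential H-theorem*, Mém. Soc. Math. Fr. 153 (2017).
- [GS] P. T. Gressman, R. M. Strain, *Global classical solutions of the Boltzmann equation without angular cut-off*, J. Amer. Math. Soc. 24 (2011).
- [He] L.-B. He, *Sharp bounds for Boltzmann and Landau collision operators*, arXiv:1604.06981.
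- [HST] C. Henderson, S. Snelson, A. Tarfulea, *Classical solutions of the Boltzmann equation with irregular initial data*, Ann. Sci. Éc. Norm. Supér. (2025).
- [HTT] F. Hérau, D. Tonon, I. Tristani, *Regularization estimates and Cauchy theory for inhomogeneous Boltzmann equation for hard potentials without cut-off*, Comm. Math. Phys. 377 (2020).
- [IS] C. Imbert, L. Silvestre, *The weak Harnack inequality for the Boltzmann equation without cut-off*, J. Eur. Math. Soc. 22 (2020).
- [LL] Z. Lei, F. Lin, *Global mild solutions of Navier–Stokes equations*, Comm. Pure Appl. Math. 64 (2011).
- [SS] L. Silvestre, S. Snelson, *Solutions to the non-cutoff Boltzmann equation uniformly near a Maxwellian*, arXiv:2106.03909.
- [St] R. M. Strain, *Optimal time decay of the non cut-off Boltzmann equation in the whole space*, arXiv:1011.5561.
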